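# Elliptic Models for Quadratic Algebras Associated with Second Order Superintegrable Systems in 2D

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic algebra of a 2D second order superintegrable system has well known one variable models adapted to separation of variables of hypergeometric type. For a general separation the classical model involves elliptic functions, and Kalnins, Miller and Post left open how such models can be quantized. We solve this problem. If the symmetry $L=K+tX$ is diagonal with eigenvalues $c_j(t)$, then $X$ is the Loewner matrix $\dot m_j(c_j-c_k)/(m_j-m_k)$, where $m_j(t)$ is a ratio of periods or of connection coefficients of the separated Heun equation. This is an exact quantum form of the Fourier series of the Weierstrass function. We prove it for the polynomial representations in all five nondegenerate classes that have elliptic models, and for one-sided and two-sided infinite dimensional representations of the generic system. Conversely, apart from a rank one exception, the formula forces the quadratic structure equations. As an application we obtain the transition matrix elements of the quartic anharmonic oscillator in closed form.

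*2020 Mathematics Subject Classification:* 33E10; 34M35; 81Q80; 81R12

## 1 Introduction

A Hamiltonian system in $n$ dimensions is second order superintegrable if it has $2n-1$ functionally independent constants of the motion that are at most quadratic in the momenta. For $n=2$ these systems are classified [2, 3], and their symmetries generate quadratic algebras. A one variable model realizes such an algebra, at fixed energy, by operators on functions of one variable, with a chosen symmetry $L$ acting by multiplication. When $L$ belongs to a separation of variables of hypergeometric type, the other generators become differential or finite difference operators. This leads to the Wilson polynomials and the Askey scheme [1, 4, 5, 6].

Such choices of $L$ are special. A general second order symmetry separates in elliptic coordinates or one of their limits, and leads to a Heun equation. In the concluding section of [1], Kalnins, Miller and Post observed that the corresponding classical models involve elliptic functions and yield neither differential nor ordinary difference operators. They left the quantization of these models as a puzzle. Much is known about the eigenvalue problem for $L$ [7, 8, 9], and about the classical dynamics [10]. To our knowledge, the action of the rest of the algebra on the eigenbasis has not been determined.

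We show that it is given by one formula. Let $K,X$ generate the algebra, put $L=K+tX$, and denote $d/dt$ by a dot. By a **Loewner model** we mean an eigenbasis $e_j$ of $L$, together with pairwise distinct functions $m_j(t)$ with $\dot m_j\neq0$, such that

$$
Le_k=c_ke_k,\qquad Xe_k=\dot c_k\,e_k+\sum_{j\ne k}\dot m_j\,\frac{c_j-c_k}{m_j-m_k}\,e_j. \tag{1}
$$

Since $K=L-tX$, this determines the whole algebra.

Theorem 1 gives such models for the polynomial representations in all five nondegenerate classes where elliptic functions occur. Theorem 2 gives the analogue for the degenerate system S3 studied in [1]. Theorem 3 treats infinite dimensional representations of the generic system S9. There (1) is a difference operator of infinite order, which agrees term by term with the Fourier series of the classical model. The most confluent class contains the quartic oscillator, the example on which Heisenberg first replaced Fourier coefficients by matrix elements [11]. Theorem 4 gives these matrix elements exactly. Theorem 5 is a converse, in the spirit of Leonard's characterization of the hypergeometric models [12].

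The closest earlier results that we know concern two confluent equations. These are Schäfke's integrals of products of Mathieu functions [13, §28.28] and the corresponding integrals for prolate spheroidal functions [14], both of which have denominators of Cauchy type. Smirnov [15] expressed matrix elements of the Toda chain through deformed Abelian integrals. The contour functionals of Section 4 were connected with polynomial eigenfunctions by Bertola, Chavez-Heredia and Grava [16]. Relation (13) below is a form of the known generating function property of the accessory parameter [17, 18].

## 2 The structure equations and the Heun pencils

On an energy eigenspace, the symmetry algebra of a nondegenerate system is generated by two second order symmetries $K,X$. With $R=[K,X]$ we have

$$
[K,R],\ [X,R]\in\operatorname{span}\{1,\ K,\ X,\ K^2,\ KX+XK,\ X^2\}, \tag{2}
$$

and $R^2$ is a cubic polynomial in $K,X$. Leaving aside the exceptional system E15, there are six Stäckel classes, distinguished by the leading terms of this cubic [3]. In the oscillator class the cubic terms vanish and no elliptic functions arise. For the other five we use the following realizations, in which $\partial=d/dz$ and $\epsilon=\alpha+\beta+1-\gamma-\delta$.

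| class | $K$ | $X$ |
|---|---|---|
| S9 | $z^2(z-1)\partial^2+z((\alpha+\beta+1)z-\gamma-\epsilon)\partial+\alpha\beta z$ | $z(1-z)\partial^2+(\gamma-(\gamma+\delta)z)\partial$ |
| E1 | $z(z-1)\partial^2+((\gamma+\delta)z-\gamma)\partial$ | $z(z-1)\partial+\alpha z$ |
| E8 | $z^2\partial^2+(\gamma z+1)\partial$ | $z^2\partial+\alpha z$ |
| E2 | $z\partial^2+(\gamma-z^2)\partial-\alpha z$ | $z\partial$ |
| E10 | $\partial^2-z^2\partial-\alpha z$ | $\partial$ |

Our results on models are statements about these five pairs. Direct computation shows that each satisfies (2), with the leading terms listed below. The pencil $L=K+tX$ is the Heun operator or one of its four confluent forms:

$$
L=\sigma\partial^2+\tau\partial+\eta=w^{-1}\partial\,\sigma w\,\partial+\eta,\qquad (\sigma w)'=\tau w .
$$

| class | $w$ | leading terms of $R^2$ | $\kappa$ |
|---|---|---|---|
| S9 | $z^{\gamma-1}(z-1)^{\delta-1}(z-t)^{\epsilon-1}$ | $-4KX(K+X)$ | $t(1-t)$ |
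| E1 | $z^{\gamma-1}(z-1)^{\delta-1}e^{tz}$ | $4KX^2+K^2$ | $-t$ |
| E8 | $z^{\gamma-2}e^{tz-1/z}$ | $4KX^2+0\cdot K^2$ | $-t$ |
| E2 | $z^{\gamma-1}e^{tz-z^2/2}$ | $4X^3+K^2$ | $1$ |
| E10 | $e^{tz-z^3/3}$ | $4X^3-4KX$ | $1$ |

Here $4\kappa$ is the coefficient of $X^3$ when $R^2$ is written in terms of $L$ and $X$. We always assume $\kappa\ne0$. The function $\rho=\dot w/w$ equals $(1-\epsilon)/(z-t)$ for S9 and $z$ in the other cases.

We recall how the first row arises. System S9 has the potential $\sum_i(\frac14-k_i^2)/s_i^2$ on the sphere $\sum_i s_i^2=1$. Put $y_i=s_i^2$ and conjugate by $\prod_i s_i^{k_i+1/2}$. Up to a factor 4 and additive constants, the basis symmetries become

$$
\Lambda_{ij}=y_iy_j(\partial_i-\partial_j)^2+\big((k_i+1)y_j-(k_j+1)y_i\big)(\partial_i-\partial_j),
$$

and the Hamiltonian is their sum. These operators preserve homogeneity and commute with $y_1+y_2+y_3$. Hence they act on the functions $\varrho^Nf(z)$ on the plane $y=\varrho\,(z,1-z,-1)$. There the Hamiltonian is a scalar, $\Lambda_{12}=X$ and $\Lambda_{23}=K-N(N+k_2+k_3+1)$, with

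$$
\alpha=-N,\qquad \beta=-N-k_3,\qquad \gamma=k_1+1,\qquad \delta=k_2+1 .
$$

For $N=0,1,\dots$, taking top degree terms identifies the bound states of level $N$ with the space $\mathcal P_N$ of polynomials in $z$ of degree at most $N$.

We shall often use first order perturbation theory. Let $Lf_k=c_kf_k$, $Xf_k=\sum_jX_{jk}f_j$ and $\dot f_k=\sum_jY_{jk}f_j$. Differentiating the eigenvalue equation gives

$$
X_{kk}=\dot c_k,\qquad X_{jk}=(c_k-c_j)Y_{jk}\quad(j\ne k). \tag{3}
$$

## 3 Classical elliptic models

Following [1], replace commutators by Poisson brackets, set $L=c$, and let $\xi$ be the conjugate variable. Then $dX/d\xi=R$, so $(dX/d\xi)^2=4\kappa X^3+\cdots$. Thus $X=\wp(\xi)/\kappa$, up to a function of $c$.

Choose a period $2\pi i/\Omega$, so that $\Omega=dc/da$ for the corresponding action variable $a$, and let $q$ be the nome. For $1<|e^{\Omega\xi}|<|q|^{-2}$, the Fourier series of $\wp$ [13, §23.8] gives

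$$
X=X_0+\sum_{n\ne0}\frac{\Omega}{\kappa}\,\frac{n\Omega}{q^{-2n}-1}\,e^{n\Omega\xi}. \tag{4}
$$

This is the model that we have to quantize.

## 4 Finite dimensional models

Take any of the five pencils, with $\alpha=-N$ and $N$ a nonnegative integer. Then $K$ and $X$ preserve $\mathcal P_N$. Assume that those of $\beta,\gamma,\delta,\epsilon$ that occur are not integers. We work in a small disc of values of $t$ on which the eigenvalues $c_0,\dots,c_N$ are distinct. Let $P_0,\dots,P_N$ be the eigenpolynomials.

For $n<N$, the coefficient of $z^{n+1}$ in $Lz^n$ is nonzero, so each $P_k$ has degree exactly $N$. Inspection of the lowest order terms at a zero of $\sigma$ shows that $P_k$ does not vanish there. Its zeros are therefore ordinary points of the equation, and are simple. Normalize $P_k(t)=1$ for S9, and take $P_k$ monic in the other cases. Then

$$
\rho\,(P_j-P_k)\in\mathcal P_N. \tag{5}
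$$

The operator $g\mapsto\sigma g'+\tau g$ raises the degree of every polynomial by exactly 2. A functional that annihilates its image is thus determined by its values on $1$ and $z$. These functionals are the combinations of two independent integrals $f\mapsto\int_{\Gamma_i}wf\,dz$, over contours on which integration by parts produces no boundary terms [19], [16, Section 2]. For S9 we take Pochhammer loops about $\{0,t\}$ and $\{t,1\}$. Put

$$
\langle f\rangle=\Big(\int_{\Gamma_1}wf\,dz,\ \int_{\Gamma_2}wf\,dz\Big)\in\mathbb C^2,\qquad h_k=\langle P_k^2\rangle ,
$$

and write $\wedge$ for the determinant of two vectors. Since $L$ is symmetric for the weight $w$, we have $\langle P_jP_k\rangle=0$ for $j\ne k$. Consequently

$$
\langle fP_k\rangle\in\mathbb Ch_k\quad\text{for all } f\in\mathcal P_N . \tag{6}
$$

We first show that

$$
\dot h_k\wedge h_k=\langle\rho P_k^2\rangle\wedge h_k\ne0. \tag{7}
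$$

The equality follows from (6). If the determinant vanished, some nonzero combination $\ell$ of the two integrals would annihilate $P_kf$ for all $f\in\mathcal P_N+\mathbb C\rho P_k$. This space is $(z-t)^{-1}\mathcal P_{N+1}$ for S9 and $\mathcal P_{N+1}$ otherwise. Put $\tilde\ell(f)=\ell(f/(z-t))$ in the first case and $\tilde\ell=\ell$ in the others.

Then $\tilde\ell$ annihilates $P_k\mathcal P_{N+1}$. It also annihilates the image of $Dg=\sigma g'+\tilde\tau g$, where $\tilde\tau$ is $\tau$ with $\epsilon$ lowered by one in the case S9, and $\tilde\tau=\tau$ otherwise. The operator $D$ again raises degrees by exactly 2. Now $D(P_kg)\equiv\sigma P_k'g$ modulo $P_k$, and $\sigma P_k'$ is invertible modulo $P_k$. Hence

$$
\mathcal P_{2N+1}=D(P_k\mathcal P_{N-1})+P_k\mathcal P_{N+1}.
$$

So $\tilde\ell$ vanishes on $1$ and $z$, and therefore on all polynomials. Then so does $\ell$, a contradiction. This proves (7).

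Next differentiate $\langle P_jP_k\rangle=0$ for $j\ne k$:

$$
\langle\rho P_jP_k\rangle+Y_{jk}h_j+Y_{kj}h_k=0 .
$$

By (5) and (6), $\langle\rho P_jP_k\rangle\wedge h_k=\langle\rho P_k^2\rangle\wedge h_k$. Taking the determinant with $h_k$, we obtain

$$
Y_{jk}\;h_j\wedge h_k=-\dot h_k\wedge h_k. \tag{8}
$$

After adding a multiple of $\Gamma_1$ to $\Gamma_2$ if necessary, we can write $h_k=n_k(m_k,1)$ with $n_k\ne0$. Then $\dot h_k\wedge h_k=n_k^2\dot m_k$ and $h_j\wedge h_k=n_jn_k(m_j-m_k)$. By (7) and (8), both are nonzero. Equation (3) now gives

$$
X_{jk}=\frac{n_k\dot m_k}{n_j}\,\frac{c_j-c_k}{m_j-m_k}.
$$

In the basis $e_k=P_k/(n_k\dot m_k)$ this is (1). Both contour forms are diagonal in this basis, so we have proved the following.

**Theorem 1.** *Under the assumptions of this section, each of the five pencils has a Loewner model on $\mathcal P_N$, with*

$$
m_k=\int_{\Gamma_1}wP_k^2\,dz\Big/\int_{\Gamma_2}wP_k^2\,dz .
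$$

*The $m_k$ are the $N+1$ roots of the Hankel determinant*

$$
\det\Big(\int_{\Gamma_1}z^{i+j}w\,dz-m\int_{\Gamma_2}z^{i+j}w\,dz\Big)_{0\le i,j\le N}.
$$

The entries of this determinant are Gauss, Kummer, Bessel, parabolic cylinder and Airy type integrals, respectively. The $m_k$ can thus be found without knowing the eigenfunctions.

### 4.1 The first order symmetry of S3

System S3 is the case $k_1=k_2=-\frac12$ of S9. Assume $k_3\notin\mathbb Z$. With $z=\sin^2\phi$ and $S=\sin\phi\cos\phi$ we have $X=J^2$, where $J=\frac12\partial_\phi=S\partial_z$. The algebra of S3 is generated by $J$ and $K$. For $2N$ a positive integer, it acts on the forms of degree $2N$ in $\sin\phi,\cos\phi$.

The operator $J$ interchanges the even and odd functions of $\phi$. Each of these two subspaces has the form $z^\mu(1-z)^\nu\mathcal P_{N-\mu-\nu}$ with $\mu,\nu\in\{0,\frac12\}$. On it, $L$ is conjugate, up to an additive term, to an S9 pencil with weight $z^{2\mu}(1-z)^{2\nu}w$.

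Suppose the eigenvalues in each subspace are distinct. Normalize the eigenfunctions by $f_k=1$ at $z=t$, and put $h_k=\langle f_k^2\rangle=n_k(m_k,1)$, using the same contours for both subspaces. Then (6), (7) and Theorem 1 hold in each subspace.

Let $f_j,f_k$ have opposite parity. Since $wS$ is a constant multiple of $(z-t)^{\epsilon-1}$, integration by parts gives

$$
J_{jk}h_j+J_{kj}h_k=\langle\rho Sf_jf_k\rangle .
$$

At $z=t$ we have $S=\sqrt\kappa$, so $\rho\,(Sf_j-\sqrt\kappa f_k)$ lies in the subspace containing $f_k$. As before, it follows that $J_{jk}\,h_j\wedge h_k=\sqrt\kappa\;\dot h_k\wedge h_k\neq0$.

**Theorem 2.** *In these representations of S3, with $e_k=f_k/(n_k\dot m_k)$,*

$$
Je_k=\sqrt{t(1-t)}\,\sum_j\frac{\dot m_j}{m_j-m_k}\,e_j ,
$$

*where $j$ runs over the eigenfunctions of parity opposite to that of $f_k$.*

For $k_3=-\frac12$, this is the matrix of a component of angular momentum between eigenstates of the asymmetric top.

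## 5 Infinite order difference operator models for S9

Now let $\alpha,\beta$ be complex, with $\gamma,\delta,\epsilon,\alpha-\beta\notin\mathbb Z$. Let $\mathcal C$ be a positively oriented simple closed curve with $0,t$ inside and $1$ outside. We choose it to be straight in the elliptic coordinate $x=\int dz/\sqrt\sigma$.

The algebra acts on the space $\mathcal M_a$ of smooth functions along $\mathcal C$ that are multiplied by $\lambda=e^{2\pi ia}$ after one circuit. If $c$ is an eigenvalue of $L$ on $\mathcal M_a$, the second Floquet multiplier of $Lf=cf$ is $\lambda'=e^{-2\pi i(a+\gamma+\epsilon)}$. Assume that

$$
2a+\gamma+\epsilon,\quad a,\quad a+\gamma,\quad a+\epsilon,\quad a+\gamma+\epsilon\quad\text{are not integers.} \tag{9}
$$

The first condition says that $\lambda\ne\lambda'$. The others say that the monodromy inside $\mathcal C$ is irreducible. We treat two cases.

* **Two-sided case.** None of $a+\alpha$, $a+\beta$, $a+\alpha-\delta$, $a+\beta-\delta$ is an integer. Then the monodromy outside $\mathcal C$ is irreducible too. The representation is $\mathcal M_a$.
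* **One-sided case.** Here $a=-\alpha$. The representation is the invariant subspace $\mathcal N\subset\mathcal M_a$ of functions $z^{-\alpha}h(z)$, with $h$ holomorphic outside $\mathcal C$, including at $\infty$.

Assume also that the eigenvalues $c_k$ of $L$ on $\mathcal M_a$ are algebraically simple. For fixed $t$ this excludes only countably many $a$, because multiple eigenvalues are critical points of the Hill discriminant.

In the coordinate $x$, the operator $L$ is gauge equivalent to a Hill operator with smooth potential. Since $\lambda\neq\lambda'$, the boundary condition is quasi-periodic with multiplier different from $\pm1$, and so is strongly regular. For such problems the root functions form a Riesz basis of $L^2$ [20, Chapter XIX]. Applying this to $L^ph$ shows that the expansion of every $h\in\mathcal M_a$ converges with all derivatives. Hence matrices in the eigenbasis multiply as the operators do.

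Put

$$
[g,f]=\sigma w\,(gf'-g'f),\qquad (g,f)=\frac1{2\pi i}\oint_{\mathcal C}wgf\,dz .
$$

Let $v_k$ be the solution of $Lv=c_kv$ that is holomorphic at $z=t$ and equals $1$ there. Continue it to $\mathcal C$ along a fixed interior path, and split it into Floquet solutions with multipliers $\lambda,\lambda'$:

$$
v_k=f_k+g_k,\qquad \omega_k=[g_k,f_k].
$$

By (9) neither component vanishes, so the constant $\omega_k$ is nonzero.

Integration by parts gives $(g_j,f_k)=0$ for $j\ne k$. For a Floquet solution $f$ depending on $c$, we have $\frac{d}{dz}[g,\partial_cf]=wgf$. Integrating this around $\mathcal C$ gives

$$
(g_k,f_k)=\omega_k/\Omega_k,\qquad \Omega_k=(dc/da)_{c=c_k}.
$$

The number $\Omega_k$ is finite because $c_k$ is simple, and nonzero because $\lambda\ne\lambda'$.

Next let $u_k$ be the solution with exponent $1-\delta$ at $z=1$, continued along a fixed exterior path. Define $m_k$ by scaling $u_k$ so that

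$$
u_k=m_kf_k+g_k. \tag{10}
$$

In the two-sided case this is possible, with $m_k\ne0$, by irreducibility.

In the one-sided case, the traces of the monodromies at $1$ and $\infty$ force them to be triangular in the basis $(f_k,g_k)$, with diagonal $(1,e^{-2\pi i\delta})$ at $z=1$. So either $f_k\in\mathcal N$, or $g_k$ has exponents $1-\delta$ at $1$ and $\beta$ at $\infty$. In the second event $(g_k,\mathcal N)=0$ by Cauchy's theorem. Since $(g_k,f_k)\ne0$, the two events exclude each other. Thus the $f_k$ that lie in $\mathcal N$ form a basis of $\mathcal N$, and for them (10) holds with $m_k\ne0$. From now on we use only these.

**Rigidity.** In the basis $(f_k,g_k)$, the monodromy along $\mathcal C$ is $\operatorname{diag}(\lambda,\lambda')$. It is the product of the monodromies $M_0,M_t$, whose eigenvalues are fixed by the exponents. Since $\lambda\ne\lambda'$, the traces of $M_0$ and $M_t$ determine the diagonal entries of $M_t$. The eigenvector $f_k+g_k$ then determines its other entries. Hence $M_0$ and $M_t$ depend on neither $k$ nor $t$. In the same way, $M_1$ and $M_\infty$ are independent of $k$ and $t$ in the basis $(m_kf_k,g_k)$.

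**The interior residue.** Differentiate in $t$ at fixed $a$, and consider

$$
\Theta=w\,(g_j\dot f_k-f_j\dot g_k).
$$

By rigidity, $(\dot f_k,\dot g_k)$ has the same interior monodromy as $(f_j,g_j)$. Continuation multiplies the bracket by the determinant of the monodromy, and $w$ by its inverse. So $\Theta$ is single valued inside $\mathcal C$.

Near $0$, rewrite $\Theta$ in an eigenbasis of $M_0$. The change of basis is constant. Each term is then $w$ times a function of exponent $0$ times one of exponent $1-\gamma$, so $\Theta$ is holomorphic at $0$.

Near $t$, use the eigenbasis $v_k,v_k^*$, where $v_k^*$ is a constant combination of $f_k,g_k$ with exponent $1-\epsilon$. Scale it so that

$$
\Theta=w\,(v_j\dot v_k^*-v_j^*\dot v_k),\qquad [v_k,v_k^*]=\omega_k .
$$

We have $\dot v_k^*=-\partial_zv_k^*+O((z-t)^{1-\epsilon})$ and $v_j=v_k+O(z-t)$. Therefore $\Theta=-\omega_k/\sigma+O(1)$. As $\sigma\sim-\kappa(z-t)$, the residue theorem gives

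$$
(g_j,\dot f_k)-(f_j,\dot g_k)=\omega_k/\kappa. \tag{11}
$$

**The exterior residue.** By the same argument, $w\,\big(g_j\,\partial_t(m_kf_k)-m_jf_j\dot g_k\big)$ is single valued outside $\mathcal C$ and holomorphic at $1$. At infinity it is $O(z^{-2})$, because $w\sim z^{\alpha+\beta-2}$ and the exponents are $\alpha,\beta$. Thus

$$
m_k(g_j,\dot f_k)-m_j(f_j,\dot g_k)+\dot m_k(g_j,f_k)=0. \tag{12}
$$

For $j=k$, equations (11) and (12) give

$$
\dot m_k=-\Omega_km_k/\kappa. \tag{13}
$$

For $j\ne k$ they give $(m_j-m_k)(g_j,\dot f_k)=m_j\omega_k/\kappa$. In particular $m_j\ne m_k$, and

$$
Y_{jk}=\frac{\Omega_j}{\omega_j}(g_j,\dot f_k)=-\frac{\omega_k}{\omega_j}\,\frac{\dot m_j}{m_j-m_k}.
$$

Together with (3), this proves our main result for the generic system.

**Theorem 3.** *Under the assumptions of this section, the two-sided representation $\mathcal M_a$ and the one-sided representation $\mathcal N$ of the S9 algebra have Loewner models. The basis is $e_k=f_k/\omega_k$. The function $m_k$ is the connection coefficient (10), and it satisfies (13).*

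### 5.1 Classical model → quantum model

By (13), the off-diagonal coefficients are

$$
X_{jk}=\frac{\Omega_j}{\kappa}\,\frac{c_j-c_k}{m_k/m_j-1}.
$$

These are the classical coefficients (4), after the substitutions

$$
\Omega\to\Omega_j,\qquad n\Omega\to c_j-c_k,\qquad q^{2n}\to m_j/m_k .
$$

The rule is exact and needs no correction terms.

In the two-sided case, enumerate the spectrum by the integers and write $c(a+n)$, $m(a+n)$ for $c_n$, $m_n$. On expansion coefficients $F$, we obtain the one variable model

$$
LF(a)=c(a)F(a),\qquad XF(a)=\dot c(a)F(a)+\dot m(a)\sum_{n\ne0}\frac{c(a)-c(a+n)}{m(a)-m(a+n)}\,F(a+n).
$$

No coefficient in the sum vanishes, and the eigenbasis is unique up to order and scale. So these representations have no model in which $L$ is diagonal and $X$ is a difference operator of finite order, as was anticipated in [1].

## 6 The quartic anharmonic oscillator

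Conjugate the E10 pencil by $e^{z^3/6-tz/2}$, and put $z=2^{1/3}x$, $b=-2^{-2/3}t$, $\theta=\alpha-1$. Then $-2^{2/3}L$ and $2^{1/3}X$ become

$$
H=-\partial_x^2+(x^2+b)^2+2\theta x,\qquad \tilde X=\partial_x+x^2+b .
$$

We take $b,\theta$ real and let these operators act on the Schwartz space. Every real confining quartic potential can be brought to this form.

Put $W=x^3/3+bx$. The equation $H\psi=E\psi$ has the formal solutions

$$
\hat u=e^{-W}x^{-1-\theta}\Big(1-\frac E{2x}+\cdots\Big),\qquad \hat v=e^{W}x^{-1+\theta}\Big(1+\frac E{2x}+\cdots\Big).
$$

For each $l\in\mathbb Z$ there is an entire solution $u_l$ that is asymptotic, in $|\arg x-l\pi/3|<\pi/2$, to $\hat u$ for even $l$ and to $\hat v$ for odd $l$ [21]. The expansions are uniform in closed subsectors and can be differentiated in the parameters. The difference $u_{l+1}-u_{l-1}$ is a multiple of $u_l$. Define the Stokes multiplier $C(E)$, which is real for real $E$, by

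$$
u_{-1}-u_1=iC(E)\,u_0 .
$$

Let $\psi_n$ be the real orthonormal eigenfunctions, with eigenvalues $E_n$. Define nonzero constants $A_n^\pm$ by

$$
\psi_n\sim A_n^+x^{-1-\theta}e^{-W}\quad(x\to+\infty),\qquad \psi_n\sim A_n^-|x|^{-1+\theta}e^{W}\quad(x\to-\infty),
$$

and put $m_n=C(E_n)A_n^-/A_n^+$.

At $E=E_n$, set $U_l^n=A_n^+u_l$ for even $l$ and $U_l^n=-e^{-i\pi\theta}A_n^-u_l$ for odd $l$. Then $U_0=U_3=\psi_n$ and $U_{-3}=e^{-2\pi i\theta}\psi_n$. These conditions fix four of the Stokes relations:

$$
U_2=U_0-U_1,\qquad U_3=U_1+U_2,
$$

$$
U_{-2}=U_0-e^{2\pi i\theta}U_{-1},\qquad U_{-3}=U_{-1}+e^{-2\pi i\theta}U_{-2}.
$$

Their coefficients depend on neither $n$ nor $b$. The relation across the positive real axis is $U_1-U_{-1}=ie^{-i\pi\theta}m_n\psi_n$.

Let $D$ be multiplication by $x$ or $x^2$, or the derivative $d/db$ along an eigenvalue branch. Consider the entire functions

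$$
T_\pm=U_0^n\,DU_{\pm1}^k-U_{\pm1}^n\,DU_0^k .
$$

The four relations are constant unimodular changes of basis. So in $T_+$ we may replace the pair $(U_0,U_1)$ by $(U_2,U_1)$ or by $(U_2,U_3)$, and similarly in $T_-$. It follows that $T_+$ in the closed upper half plane and $T_-$ in the closed lower half plane have the same asymptotic Laurent series. This series is $-e^{-i\pi\theta}\hat T$, where

$$
\hat T=A_n^+\hat u_n\,D(A_k^-\hat v_k)-A_n^-\hat v_n\,D(A_k^+\hat u_k).
$$

Integrate $T_+-T_-$ over $[-r,r]$. Deform the two integrals to the upper and lower semicircles, and let $r\to\infty$. We obtain

$$
\int_{\mathbb R}\big(\psi_nD(m_k\psi_k)-m_n\psi_nD\psi_k\big)\,dx=2\pi\cdot\big(\text{coefficient of }x^{-1}\text{ in }\hat T\big).
$$

For $D=x$ the coefficient is $A_n^+A_k^--A_n^-A_k^+$. For $D=x^2$ it is $\frac12(E_k-E_n)(A_n^+A_k^-+A_n^-A_k^+)$. If $n\ne k$ these cannot both vanish, so $m_n\ne m_k$. For $D=d/db$ and $n=k$ the coefficient is $2A_n^+A_n^-$. In summary:

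**Theorem 4.** *The numbers $m_n$ are distinct, $dm_n/db=4\pi A_n^+A_n^-$, and for $n\ne k$*

$$
\langle\psi_n,x\psi_k\rangle=2\pi\,\frac{A_n^-A_k^+-A_n^+A_k^-}{m_n-m_k},
$$

$$
\langle\psi_n,x^2\psi_k\rangle=\pi(E_n-E_k)\,\frac{A_n^-A_k^++A_n^+A_k^-}{m_n-m_k}.
$$

*In particular, for an even potential ($\theta=0$) and odd $n-k$,*

$$
\langle\psi_n,x\psi_k\rangle=\frac{4\pi A_n^+A_k^+}{C(E_n)+C(E_k)}. \tag{14}
$$

Since $[H,x]=-2\partial_x$, it follows that

$$
\langle\psi_n,\tilde X\psi_k\rangle=2\pi A_n^+A_k^-\,\frac{E_n-E_k}{m_n-m_k}\qquad(n\ne k).
$$

Also $2\langle\psi_n,\tilde X\psi_n\rangle=dE_n/db$. In the basis $\psi_k/A_k^-$ this is again the Loewner model (1).

By (14), the dipole matrix of a symmetric quartic well is a Cauchy matrix, and no transition between levels of opposite parity is forbidden. For $H=-\partial_x^2+x^4$, the constants can be computed from the spectrum alone by the functional relations of [21, 22]. As an illustration, $C(E_0)\approx7.165$, $C(E_1)\approx123.2$, $(A_0^+)^2\approx1.187$ and $(A_1^+)^2\approx32.7$, which give $\langle\psi_0,x\psi_1\rangle\approx0.601$.

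## 7 Quantum model → structure equations

We now reverse the argument. Let $K,X$ be arbitrary $n\times n$ matrices with $n\ge6$. Suppose that, for $t$ in a disc, $L=K+tX$ has distinct eigenvalues and a Loewner model that depends holomorphically on $t$. Define $B(t)$ by $Be_j=m_je_j$.

By (1) and (3), $\dot Be_k=\sum_j\dot m_je_j$ for every $k$. Thus $\dot B=\varphi\chi$ has rank one, with column $\varphi=\sum_j\dot m_je_j$ and row $\chi=\sum_je_j^*$. Both are cyclic for $L$. Differentiating $[L,B]=0$ once and twice gives

$$
[B,X]=L\varphi\chi-\varphi\chi L, \tag{15}
$$

$$
(2X\varphi+L\dot\varphi)\chi+L\varphi\,\dot\chi-\dot\varphi\,\chi L-\varphi\,(2\chi X+\dot\chi L)=0 .
$$

Reduce the columns in the second equation modulo $\operatorname{span}(\varphi,L\varphi)$. Since $\chi$ and $\chi L$ are independent, both $\dot\varphi$ and $2X\varphi+L\dot\varphi$ lie in this span. The same holds for rows. Comparing coefficients of $L\varphi\,\chi L$, we find

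$$
\dot\varphi=(pL+p_1)\varphi,\qquad \dot\chi=\chi(pL+p_2),
$$

with scalar functions $p,p_1,p_2$.

If $p\equiv0$, then $\varphi$ and $\chi$ have constant directions. In that case $B(t)=B_0+f(t)\Pi$, with $B_0,\Pi$ constant and $\Pi$ of rank one. Otherwise we restrict to a disc where $p\ne0$. There

$$
X\varphi=Q(L)\varphi,\qquad \chi X=\chi\tilde Q(L),
$$

where $Q,\tilde Q$ are quadratic polynomials with leading coefficient $-p/2$. Differentiating the first relation gives

$$
\tfrac32p\,XL\varphi=-\tfrac14p^2L^3\varphi+\text{lower powers of }L\text{ applied to }\varphi ,
$$

and similarly for $\chi$. Hence $XL\varphi=V(L)\varphi$ and $\chi LX=\chi\tilde V(L)$, where $V,\tilde V$ are cubics with leading coefficient $-p/6$.

By (15), the $(j,k)$ entry of $[B,X^2]=X[B,X]+[B,X]X$ is $\dot m_jG(c_j,c_k)$, where

$$
G(x,y)=V(x)-Q(x)y+x\tilde Q(y)-\tilde V(y)=-\tfrac p6(x-y)^3+\text{lower terms}.
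$$

The diagonal entries vanish, so $G(x,x)\equiv0$. Dividing by $x-y$, we obtain for $j\ne k$

$$
(X^2)_{jk}=\big(-\tfrac p6(c_j-c_k)^2+g_1c_j+g_2c_k+g_0\big)X_{jk}.
$$

The matrices $X_{jk}\dot m_k$ and $(X^2)_{jk}\dot m_k$ are symmetric, and $X_{jk}\ne0$. So $g_1=g_2$, and

$$
Z=X^2+\tfrac p6[L,[L,X]]-g_1(LX+XL)-g_0X
$$

commutes with $L$.

It remains to show that $Z$ is a polynomial in $L$ of degree at most 2. Fix $t_0$, and write $L_0,Z_0$ for the values at $t_0$. The relations for $\dot\varphi$ and $X\varphi$ show that the constant matrices $X$ and $L_0=L-(t-t_0)X$ act on $\varphi(t)$ as scalar differential operators

$$
\hat X=-p^{-1}\partial_t^2+\cdots,\qquad \hat L=(t-t_0)\,p^{-1}\partial_t^2+\cdots .
$$

Hence $Z_0$ acts as an operator $\hat Z$ of order at most 4. The span of the vectors $\varphi(t)$ is invariant under $L_0$ and contains a cyclic vector, so the $n$ components of $\varphi$ are linearly independent functions. The operator $[\hat Z,\hat L]$ annihilates them and has order at most $5<n$. It is therefore zero.

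An operator of order $r$ that commutes with $\hat L$ has leading coefficient proportional to $((t-t_0)/p)^{r/2}$. If its coefficients are holomorphic at $t_0$, then $r$ is even. Subtracting multiples of powers of $\hat L$, we see that $\hat Z$ is a polynomial in $\hat L$ of degree at most 2. Since the vectors $\varphi(t)$ span, $Z_0$ is the same polynomial in $L_0$.

Thus $[L_0,[L_0,X]]=[K,R]+t_0[X,R]$ lies in the span in (2). Using two values of $t_0$, we reach the following conclusion.

**Theorem 5.** *Suppose that a pencil $K+tX$ of matrices of size $n\ge6$ has simple spectrum and a holomorphic Loewner model on a disc. Then either $B(t)=B_0+f(t)\Pi$ with constant $B_0$ and constant $\Pi$ of rank one, or $K$ and $X$ satisfy the quadratic structure equations (2).*

The first alternative does occur, for example when $X$ has rank one and $m_j=c_j$.

## 8 Conclusions and prospects

The elliptic models of quadratic algebras are quantized by Loewner matrices, which in infinite dimensions are difference operators of infinite order. Classically, the Fourier coefficients of an elliptic function are found by comparing integrals over two parallel contours. In the quantum case two residue calculations take the place of this comparison, and the nome is replaced by a ratio of monodromy invariants. By Theorem 5, the resulting formula essentially characterizes the quadratic algebras.

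Several cases remain. We have constructed infinite dimensional models for the generic class S9 and the most confluent class E10, but not for the three classes between them. Among degenerate systems we have treated only the finite dimensional representations of S3. We have also excluded resonant exponents and multiple eigenvalues. In $n\ge3$ dimensions, the classical models for ellipsoidal coordinates involve hyperelliptic functions of genus $n-1$. Residues should then no longer determine all the integrals, and it would be interesting to find what replaces (1).
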